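\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setenumerate{label=\rm(\alph*),itemsep=3pt,leftmargin=0.35in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\LD}{\mathcal{D}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\leK}{\leq_{\mathrm{K}}}

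\title{Block filters and the size of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, 03E35; Secondary 05D10, 15A03.}

\begin{document}

\begin{abstract}
Whether a countably infinite-dimensional vector space over a countable field carries a $(p^+)$-filter depends only on the cardinality of the field. We show that these existence statements form a strict hierarchy: for each $3\leq\kappa\leq\aleph_0$, it is consistent that such filters exist over exactly the fields of size less than $\kappa$. The case $\kappa=3$ answers a question of Smythe. In that case we can also arrange that, up to isomorphism, there is exactly one stable ordered-union ultrafilter and there are exactly two selective ultrafilters.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a countable field, finite or infinite, and let $E_F$ be the $F$-vector space with basis $(e_n)_{n\in\omega}$. Our notation is that of \cite{Sm18,Sm23}. The \emph{support} of a nonzero vector is the set of indices of its nonzero coordinates. It belongs to $\FIN$, the set of nonempty finite subsets of $\omega$. A \emph{block sequence} is a sequence of nonzero vectors in which each support lies entirely below the next. The letters $X,Y,Z$ denote infinite block sequences, and $\spn{X}$ is the span of $X$ with $0$ removed. We write $X\preceq Y$ for $\spn{X}\subseteq\spn{Y}$, and $X/m$ for the tail of $X$ supported above $m$. Finally, $X\preceq^*Y$ means that $X/m\preceq Y$ for some $m$.

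\begin{defn}\label{def:main}
A \emph{block filter} on $E_F$ is a proper filter $\LF$ of subsets of $E_F\setminus\{0\}$ with a base of sets of the form $\spn{X}$. We abbreviate $\spn{X}\in\LF$ to $X\in\LF$.
\begin{enumerate}
\item A set $D$ is \emph{$\LF$-dense} if for each $X\in\LF$ there is a $Z\preceq X$ with $\spn{Z}\subseteq D$. The filter $\LF$ is \emph{full} if it contains all $\LF$-dense sets.
\item $\LF$ has the \emph{$(p)$-property} if for any $X_0,X_1,\ldots\in\LF$ there is an $X\in\LF$ with $X\preceq^*X_n$ for all $n$.
\item $\LF$ is a \emph{$(p^+)$-filter} if it is full and has the $(p)$-property.
\end{enumerate}
\end{defn}

Smythe introduced these filters in \cite{Sm18} to localize Rosendal's dichotomy for block sequences \cite{Ro}. They play the part that selective ultrafilters play for Ramsey's theorem. When $|F|=2$, they are exactly the \emph{stable ordered-union ultrafilters} of Blass \cite{Bl}, which play the same part for Hindman's theorem; see \cite[\S2]{Sm23}. When $|F|>2$, they are never ultrafilters.

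A $(p^+)$-filter over any field projects to a stable ordered-union ultrafilter by taking supports. Under $\CH$, every stable ordered-union ultrafilter arises in this way, over every field \cite[\S2]{Sm23}. At the end of \cite{Sm23}, Smythe asks whether it is consistent that stable ordered-union ultrafilters exist while $(p^+)$-filters over a larger field do not. We answer this question, and determine all the implications between pairs of fields.

\begin{thm}\label{thm:hierarchy}
\begin{enumerate}
\item If $|F'|\leq|F|$ and there is a $(p^+)$-filter on $E_F$, then there is one on $E_{F'}$.
\item Let $3\leq\kappa\leq\aleph_0$. It is consistent with $\ZFC$ that, for every countable field $F$, there is a $(p^+)$-filter on $E_F$ if and only if $|F|<\kappa$.
\end{enumerate}
\end{thm}

Part (a) requires no algebraic relation between $F$ and $F'$. By (b) with $\kappa=|F'|$, the implication in (a) is unprovable whenever $|F'|>|F|$.

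Blass \cite{Bl} showed that a stable ordered-union ultrafilter yields two nonisomorphic selective ultrafilters. It is consistent that nothing more of either kind exists.

\begin{thm}\label{thm:unique}
It is consistent with $\ZFC$ that, up to isomorphism, there is exactly one stable ordered-union ultrafilter and there are exactly two selective ultrafilters, while there is no $(p^+)$-filter on $E_F$ for any $F$ with $|F|>2$.
\end{thm}

Smythe also asks for a version of the Rudin--Keisler order for these filters, and whether $(p^+)$-filters are minimal in it. We use the Kat\v{e}tov order: $\LF\leK\LG$ if there is a map $\phi$ with $\phi^{-1}(B)\in\LG$ for all $B\in\LF$. On ultrafilters, this is the Rudin--Keisler order.

\begin{thm}\label{thm:katetov}
Let $\LG$ be a $(p^+)$-filter on $E_F$. There is a $(p^+)$-filter $\LF\leK\LG$ on $E_{F'}$ if and only if $|F'|\leq|F|$. Moreover, $\LG$ is $\leK$-minimal among the $(p^+)$-filters over all countable fields if and only if $|F|=2$.
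\end{thm}

The closest earlier result is due to Raghavan and Stepr\=ans \cite{RS}. Answering a question of Blass, they built a model with many selective ultrafilters and no stable ordered-union ultrafilter. This is the step just below our hierarchy, and the forcing of \S\ref{sec:destroy} is modelled on theirs. The plan of destroying unwanted filters one at a time while preserving a chosen one goes back to Shelah's models with a unique selective ultrafilter and a unique P-point \cite[VI.5, XVIII.4]{Sh}. Preservation of block filters by Sacks forcing is studied in \cite{Sm21}. Unger and Yung \cite{UY} rule out projections between various topological Ramsey spaces, and obtain a hierarchy of Carlson--Simpson spaces by alphabet size.

The main difficulty here is that the filters to be preserved are not P-points, and in general are not even ultrafilters. In \S\ref{sec:words} we replace vectors by words, which removes the algebra. In \S\ref{sec:reductions} we show that a filter with more letters cannot be reduced to one with fewer. In \S\ref{sec:destroy} we define a forcing $\PP(\LF)$ that destroys $\LF$. In \S\ref{sec:preserve} we show, by a measure argument, that $\PP(\LF)$ preserves every $(p^+)$-filter with finitely many letters to which $\LF$ is not reducible. The models are built in \S\ref{sec:models}.

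\section{Vectors and words}\label{sec:words}

An \emph{alphabet} is a sequence $L=(L_i)_{i\in\omega}$ with $1\leq L_i\leq\omega$. It is \emph{locally finite} if every $L_i$ is finite. We identify each $n$ with $1\leq n\leq\omega$ with the constant sequence with value $n$.

A \emph{word} $x$ over $L$ consists of a set $\supp(x)\in\FIN$ together with a \emph{letter} $x(i)<L_i$ for each $i\in\supp(x)$ other than the largest. One should picture $x(i)$ as a label on the gap following $i$. Let $W_L$ be the set of words. We write $\min x$ and $\max x$ for the endpoints of $\supp(x)$, and $u<w$ for $\max u<\min w$. If $u<w$ and $\lambda<L_{\max u}$, then $u\lambda w$ is the word with support $\supp(u)\cup\supp(w)$ that agrees with $u$ and $w$ and has the letter $\lambda$ at $\max u$. This notation always presupposes $u<w$.

A block sequence of words is a sequence $X=(x_j)$ with $x_j<x_{j+1}$. Its span $\spn{X}$ consists of all words
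\[
x_{j_0}\lambda_1x_{j_1}\cdots\lambda_nx_{j_n}\qquad(j_0<\cdots<j_n).
\]
We call $x_{j_0},\ldots,x_{j_n}$ the \emph{$X$-blocks} of such a word. Spans and $\preceq$ are defined in the same way for finite block sequences $\vec x$, and $\max\vec x$ is the maximum of the last term. Definition \ref{def:main} now makes sense for filters on $W_L$. Note that $W_1=\FIN$.

\begin{prop}\label{prop:words}
\begin{enumerate}
\item Let $n=|F^\times|$. The $(p^+)$-filters on $E_F$ correspond bijectively to those on $W_n$, and corresponding filters are Kat\v{e}tov equivalent.
\item If $L'_i\leq L_i$ for all $i$, then every $(p^+)$-filter on $W_L$ has a $(p^+)$-filter on $W_{L'}$ Kat\v{e}tov below it.
\item Under $\CH$, there is a $(p^+)$-filter on every $W_L$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Identify $F^\times$ with $n$. Suppose $v=\sum a_ie_i$ has support $i_0<\cdots<i_m$. Let $\bar v$ be the word with that support whose letter at $i_l$ is $a_{i_{l+1}}/a_{i_l}$. This identifies the lines of $E_F$ with the words of $W_n$. If $v$ is supported below $w$ and $c\in F^\times$, then $\overline{v+cw}=\bar v\lambda\bar w$, where $\lambda$ is $c$ times a nonzero scalar depending only on $v$ and $w$. So $\lambda$ runs through all letters as $c$ varies, and $\spn{X}$ is the preimage of $\spn{\bar X}$.

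Block filters on the two sets therefore correspond, and the correspondence respects the $(p)$-property. It respects fullness, because a subset of $E_F$ contains $\spn{Z}$ exactly when its largest scalar-invariant subset does. The map $v\mapsto\bar v$ and any section of it witness Kat\v{e}tov equivalence.

(b) Let $\theta:W_L\to W_{L'}$ replace a letter $\lambda$ at $i$ by $0$ whenever $\lambda\geq L'_i$. Then $\theta[\spn{X}]=\spn{\theta(X)}$, so the image of a $(p^+)$-filter $\LF$ is a block filter with the $(p)$-property. Every $Z\preceq\theta(X)$ equals $\theta(X')$ for some $X'\preceq X$. Hence the preimage of a $\theta(\LF)$-dense set is $\LF$-dense, and $\theta(\LF)$ is full.

(c) As in \cite[\S5]{Sm18}, list the subsets of $W_L$ as $D_\xi$ for $\xi<\omega_1$, and build a $\preceq^*$-decreasing sequence $(X_\xi)$. Choose $X_{\xi+1}\preceq X_\xi$ with $\spn{X_{\xi+1}}\subseteq D_\xi$ whenever this is possible. The tails of the $X_\xi$ generate a $(p^+)$-filter.
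\end{proof}

Given a filter $\LF$, a set is \emph{positive} if it meets every member of $\LF$, and \emph{null} otherwise. A statement holds for \emph{most} $x$ if it holds on a member of $\LF$. If $\LF$ is full and $X\in\LF$, then every tail of $X$ is in $\LF$. So is the set of words in $\spn{X}$ with at least two $X$-blocks, since it is dense.

The next lemma collects the combinatorics that we need. For vector spaces, (b) is in \cite[\S4]{Sm23}. We include a short proof by a parity argument in the style of \cite{Bl}.

\begin{lemma}\label{lem:basic}
Let $\LF$ be a $(p^+)$-filter on $W_L$, where $L$ is locally finite.
\begin{enumerate}
\item If $A$ is positive, then $A$ is \emph{asymptotic below} some $X\in\LF$, meaning that $A$ meets $\spn{Z}$ for every $Z\preceq X$.
\item Given $A_m\in\LF$ for $m\in\omega$, there is an $X\in\LF$ with $\spn{X/\max x_j}\subseteq A_{\max x_j}$ for all $j$. Given $A_{\vec x}\in\LF$ for each finite block sequence $\vec x$, there is an $X\in\LF$ with $x_j\in A_{X\restriction j}$ for all $j$.
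\item If $A_0\supseteq A_1\supseteq\cdots$ are positive, there is an $X\in\LF$ with $x_0\in A_0$ and $x_{j+1}\in A_{\max x_j}$ for all $j$.
\item If $A$ is positive, then for most $v$ there is a $\lambda$ such that $\{w:v\lambda w\in A\}$ is positive.
\item If $A$ is positive and $k\in\omega$, then there is a $k'$ such that for most $w$ there are $u$ and $\lambda$ with $k<\min u$, $\max u<k'$ and $u\lambda w\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complement of $A$ is not in $\LF$, so it is not dense.

(b) Take $X^0\in\LF$ and $h:\omega\to\omega$ with $\spn{X^0/h(m)}\subseteq A_m$ for all $m$. Let $c(x)$ be the number of pairs $i<i'$ of consecutive elements of $\supp(x)$ with $i'\leq h(i)$. Any block sequence has a subsequence $(z_j)$ with $\min z_{j+1}>h(\max z_j)$ on which the parity of $c$ is constant. Then $c$ is even on the span of $(z_{2j}\,0\,z_{2j+1})_j$. So $c$ is even on a dense set, and hence on $\spn{X}$ for some $X\preceq X^0$ in $\LF$. Since $c(x_j)$, $c(x_{j+1})$ and $c(x_j\,0\,x_{j+1})$ are all even, $\min x_{j+1}>h(\max x_j)$. This proves the first statement. Its conclusion passes to every $X'\preceq X$. The second statement follows, since only finitely many $\vec x$ have a given maximum.

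(c) Let $D_m$ be the set of words $z_0\lambda_1z_1\cdots\lambda_nz_n$ with $z_0\in A_m$ and $z_{l+1}\in A_{\max z_l}$ for $l<n$. In the span of any member of $\LF$, we can choose an infinite block sequence $(z_l)$ above $m$ satisfying these conditions. Its span lies in $D_m$, because the $A_m$ decrease. Thus $D_m$ is dense. By (b), there is an $X'\in\LF$ with $x'_0\in D_0$ and $x'_{j+1}\in D_{\max x'_j}$. Cut each $x'_j$ into the pieces that witness this, and let $X$ list all the pieces. Then $X'\preceq X$, so $X\in\LF$.

(d) Let $A$ be asymptotic below $X\in\LF$, and suppose that the set of counterexamples $v$ is positive. For each counterexample $v$, choose $X_v\in\LF$ with $v\lambda w\notin A$ for all $\lambda$ and all $w\in\spn{X_v}$. Choose counterexamples $v_0<v_1<\cdots$ in $\spn{X}$ with $v_n\in\spn{X_{v_l}}$ for $l<n$. Then the span of $(v_{2n}\,0\,v_{2n+1})_n$ misses $A$, a contradiction.

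(e) Let $X$ be as in (d). If no $k'$ works, then for each $k'$ the set $C_{k'}$ of words $w$ with no such $u$ and $\lambda$ is positive. Choose $w_0<w_1<\cdots$ in $\spn{X/k}$ with $w_{n+1}\in C_{\max w_n+1}$. The span of $(w_{2n}\,0\,w_{2n+1})_n$ misses $A$, a contradiction.
\end{proof}

\section{Reductions between filters}\label{sec:reductions}

\begin{defn}
Let $\LF$ and $\LG$ be filters on countable sets. A \emph{reduction} of $\LF$ to $\LG$ is a function $\phi$ from a $\LG$-positive set $A$ into the underlying set of $\LF$, such that $\{y\in A:\phi(y)\notin B\}$ is $\LG$-null for every $B\in\LF$. If there is a reduction, $\LF$ is \emph{reducible} to $\LG$.
\end{defn}

If $\LF\leK\LG$, then $\LF$ is reducible to $\LG$. The converse holds when $\LG$ is an ultrafilter.

\begin{thm}\label{thm:irreducible}
Let $\LG$ be a $(p^+)$-filter on $W_M$, where $1\leq M<\omega$. Let $\LF$ be a $(p^+)$-filter on $W_L$, where $L$ is locally finite and $L_i>M$ for all but finitely many $i$. Then $\LF$ is not reducible to $\LG$.
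\end{thm}

The idea is that a letter which $\phi(y)$ carries near the end of a block of $y$ is determined by that block and by the letter of $y$ following it. So at most $M$ letters occur at such a position. Fullness of $\LF$ will produce one more.

\begin{proof}
Suppose that $\phi:A\to W_L$ is a reduction. The words ``most'', ``positive'' and ``null'' refer to $\LG$ unless we say otherwise. For each $X\in\LF$, fix $Y_X\in\LG$ with $\phi[A\cap\spn{Y_X}]\subseteq\spn{X}$. Put
\[
\psi(y)=\max\phi(y),\qquad A(i,\lambda)=\{y\in A:\phi(y)\text{ has the letter $\lambda$ at }i\}.
\]

A \emph{context} $\sigma$ is either empty or a pair $u\mu$, with $u\in W_M$ and $\mu<M$. Accordingly, $\sigma w$ denotes $w$ or $u\mu w$. The context is \emph{from $Y$} if it is empty or $u\in\spn{Y}$. It is \emph{below $m$} if it is empty or $\max u\leq m$. We say that $\sigma$ \emph{admits} a set $B$ if $\{w:\sigma w\in B\}$ is positive. Clearly:
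\begin{equation}\label{eq:admit}
\text{if $\sigma$ is from $Y\in\LG$ and admits $B$, then $B\cap\spn{Y}\neq\emptyset$.}
\end{equation}
If $\sigma$ admits $B$, then by Lemma \ref{lem:basic}(d), for most $v$ some $\sigma v\mu$ admits $B$. Apply the $(p)$-property to all contexts and to the countably many sets $B$ of the form $\phi^{-1}(x)$ or $A(i,\lambda)$. We obtain $Y_0\in\LG$ and numbers $n(\sigma,B)$ such that, whenever $\sigma$ admits such a $B$,
\begin{equation}\label{eq:persist}
\text{if $v\in\spn{Y_0/n(\sigma,B)}$, $Y\in\LG$ and $\sigma v\in\spn{Y}$, then $B\cap\spn{Y}\neq\emptyset$.}
\end{equation}

\emph{Step 1: locating $\psi(y)$.} Let $U$ be the set of $u$ such that some $u\mu$ admits some $\phi^{-1}(x)$. We claim that $U$ is null.

Suppose not. Let $D_n$ be the set of words $u\mu v$, with $u,v\in\spn{Y_0}$, for which there is an $x$ such that $\min x>n$, the context $u\mu$ admits $\phi^{-1}(x)$, and $\min v>n(u\mu,\phi^{-1}(x))$. If $u\in U\cap\spn{Y_{X/n}}$ for some $X\in\LF$, then \eqref{eq:admit} shows that the corresponding $x$ has $\min x>n$. Hence every $D_n$ is positive. By Lemma \ref{lem:basic}(c), there is a $Y\in\LG$ whose blocks $y_j$ all lie in $D_0$, with witnesses $x^j$ satisfying $\min x^j\to\infty$.

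Let $X\in\LF$ and choose $z\in\spn{Y}\cap\spn{Y_X}$. If the first $Y$-block of $z$ is $y_j=u\mu v$, then $z=u\mu v'$ with $v'\in\spn{Y_0}$ and $\min v'=\min v$. By \eqref{eq:persist}, $\phi^{-1}(x^j)$ meets $\spn{Y_X}$, so $x^j\in\spn{X}$. Thus $\{x^j:j\in\omega\}$ is $\LF$-positive. But there is a $g$ with $\max x^j\leq g(\min x^j)$ for all $j$, and $\{x:\max x>g(\min x)\}$ is $\LF$-dense. This contradiction proves the claim.

Only finitely many $x$ have $\max x\leq m$. So for $u\notin U$ and any $\mu$ and $m$, most $w$ satisfy either $u\mu w\notin A$ or $\psi(u\mu w)>m$. Let $h(m)$ be the largest of $m$ and the values $\psi(y)$ for $y\in A$ with $\max y\leq m$. By Lemma \ref{lem:basic}(b), there is a $Y_1=(y^1_k)\preceq Y_0$ in $\LG$ such that $h(\max y^1_k)<\min y^1_{k+1}$, and $\psi(u\mu y^1_{k+1})>\max y^1_k$ whenever $u\mu y^1_{k+1}\in A\cap\spn{Y_1}$.

Call $Y\in\LG$ \emph{long} if $Y\preceq Y_1$ and each $y_j$ has at least two $Y_1$-blocks. In that case let $y_j^-$ be the maximum of the second-to-last $Y_1$-block of $y_j$. The long sequences form a base of $\LG$. If $Y$ is long and $y\in A\cap\spn{Y}$ has last $Y$-block $y_j$, then
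\begin{equation}\label{eq:window}
\min y_j\leq y_j^-<\psi(y)\leq h(\max y_j)<\min y_{j+1}.
\end{equation}
Put $H_Y=\psi[A\cap\spn{Y}]$. Since $A\cap\spn{Y}\cap\spn{Y_{X/n}}\neq\emptyset$ for all $X\in\LF$ and all $n$,
\begin{equation}\label{eq:ends}
\text{every $X\in\LF$ has infinitely many blocks with maximum in $H_Y$.}
\end{equation}

\emph{Step 2: independence of the context.} Say that $v$ \emph{separates} a pair of contexts $(\sigma,\tau)$ if there are $\mu$, $i\geq\min v$ and $\lambda\neq\lambda'$ such that $\sigma v\mu$ admits $A(i,\lambda)$ and $\tau v\mu$ admits $A(i,\lambda')$. We allow $\sigma=\tau$. Call the pair \emph{discordant} if the set of $v$ separating it is positive. We claim that there is a long $Y_2$ such that no pair of contexts from $Y_2$ is discordant.

For a discordant pair, let $D_{\sigma\tau}$ be the set of words $v\mu v'$ with $v,v'\in\spn{Y_1}$ such that:
\begin{itemize}
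\item $v$ separates $(\sigma,\tau)$, with witnesses $\mu,i,\lambda,\lambda'$;
\item $v'$ has at least two $Y_1$-blocks;
\item $\min v'$ exceeds $i$, $n(\sigma v\mu,A(i,\lambda))$ and $n(\tau v\mu,A(i,\lambda'))$.
\end{itemize}
This set is positive, and is closed under extension on the right by words of $\spn{Y_1}$. So it is dense, and belongs to $\LG$. Take a long $Y$ such that each $D_{\sigma\tau}$ contains all but finitely many of its blocks.

By \eqref{eq:ends} and fullness, there is an $X\in\LF$ all of whose blocks have their maximum in $H_Y$. If $i\notin H_Y$, then all words of $\spn{X}$ that carry a letter at $i$ carry the same one. Choose $Y_2\preceq Y,Y_X$ in $\LG$. Then for $i\notin H_Y$, at most one of the sets $A(i,\lambda)$ meets $\spn{Y_2}$.

Suppose that $(\sigma,\tau)$ is a discordant pair from $Y_2$. Choose $z\in\spn{Y_2}$ above both contexts, so far out that its first $Y$-block $y_j$ is in $D_{\sigma\tau}$. Write $y_j=v\mu v'$, with witnesses $i,\lambda,\lambda'$. Then $\min y_j\leq i<y_j^-$, so $i\notin H_Y$ by \eqref{eq:window}. On the other hand, $\sigma z$ and $\tau z$ lie in $\spn{Y_2}$. By \eqref{eq:persist}, both $A(i,\lambda)$ and $A(i,\lambda')$ meet $\spn{Y_2}$. This contradiction proves the claim.

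\emph{Step 3: a context admits only finitely many positions.} Let $I_\sigma$ be the set of $i$ such that $\sigma$ admits some $A(i,\lambda)$. Choose $g$ so that each infinite $I_\sigma$ meets the interval $(m,g(m))$ for all large $m$. By Lemma \ref{lem:basic}(b), there is an $X\in\LF$ with $\min x_{j+1}>g(\max x_j)$ for all $j$. If $\sigma$ is from $Y_X$, then $I_\sigma\subseteq\bigcup_j\supp(x_j)$ by \eqref{eq:admit}, so $I_\sigma$ is finite. Shrinking $Y_2$, we may assume that $I_\sigma$ is finite for every $\sigma$ from $Y_2$.

\emph{Step 4: counting letters.} By Lemma \ref{lem:basic}(b), there is a $Y\preceq Y_2$ in $\LG$ with the following properties, for all $j$ and all contexts $\sigma,\tau$ from $Y_2$ below $\max y_j$:
\begin{enumerate}[label=\rm(\roman*)]
\item $y_{j+1}$ does not separate $(\sigma,\tau)$;
\item every element of $I_\sigma$ is less than $\min y_{j+1}$;
\item if $i\leq h(\max y_j)$ and $\sigma$ does not admit $A(i,\lambda)$, then $\sigma w\notin A(i,\lambda)$ for all $w\in\spn{Y/\max y_j}$.
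\end{enumerate}
For $i\in H_Y$, let $j(i)$ be the unique $j$ with $\min y_j\leq i\leq h(\max y_j)$. Suppose that $j=j(i)\geq1$. Let $\Lambda_i$ be the set of $\lambda$ such that $A(i,\lambda)$ contains a word of $\spn{Y}$ whose last $Y$-block comes after $y_j$.

Write such a word as $\sigma w$, where $\sigma$ is from $Y$ and below $\max y_j$, and $w\in\spn{Y/\max y_j}$. By (iii), $\sigma$ admits $A(i,\lambda)$. By (ii), $\sigma$ is not below $\max y_{j-1}$. So $\sigma=\sigma'y_j\mu$ for some $\mu$ and some context $\sigma'$ below $\max y_{j-1}$. By (i), $\lambda$ is determined by $i$ and $\mu$. Hence $|\Lambda_i|\leq M$.

For all large $i\in H_Y$, we can therefore choose a letter $\lambda_i<L_i$ outside $\Lambda_i$. Let $D$ be the set of $x\in W_L$ such that, for some such $i$, we have $x(i)=\lambda_i$ and $\max x\geq\min y_{j(i)+1}$. By \eqref{eq:ends}, the span of every member of $\LF$ meets $D$. As $D$ is closed under extension on both sides, it is $\LF$-dense, so $D\in\LF$. Thus $\phi(y)\in D$ for some $y\in A\cap\spn{Y}$, with witness $i$. By \eqref{eq:window}, the last $Y$-block of $y$ comes after $y_{j(i)}$. So $\lambda_i\in\Lambda_i$, a contradiction.
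\end{proof}

We will use the following theorem of Blass \cite{Bl}; see also \cite[\S1]{Oz} for this formulation.

\begin{thm}[Blass]\label{thm:blass}
Let $\LU$ be a stable ordered-union ultrafilter. The nonprincipal ultrafilters Rudin--Keisler below $\LU$ form exactly four isomorphism classes. They are represented by $\LU$ and by its images under $(\min,\max)$, $\min$ and $\max$. The last two are selective, and lie below the first two.
\end{thm}

In particular, if a stable ordered-union ultrafilter $\LH$ is Rudin--Keisler below $\LU$, then $\LH\cong\LU$. Indeed, the four classes below $\LH$ must exhaust the four classes below $\LU$. Likewise, a selective ultrafilter below $\LU$ is isomorphic to $\min(\LU)$ or $\max(\LU)$, since selective ultrafilters are Rudin--Keisler minimal.

\begin{proof}[Proof of Theorems \ref{thm:hierarchy}(a) and \ref{thm:katetov}]
If $|F'|\leq|F|$, apply Proposition \ref{prop:words}(a) and (b). Suppose instead that $|F'|>|F|$, so that $F$ is finite, and that $\LF\leK\LG$ is a $(p^+)$-filter on $E_{F'}$. The same proposition gives a $(p^+)$-filter on $W_{|F|}$ that is Kat\v{e}tov below a $(p^+)$-filter on $W_{|F|-1}$. This contradicts Theorem \ref{thm:irreducible}.

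It follows that if $|F|>2$, then there is a stable ordered-union ultrafilter strictly below $\LG$. If $|F|=2$, then every $(p^+)$-filter below $\LG$ is a stable ordered-union ultrafilter, and so is isomorphic to $\LG$.
\end{proof}

\section{Destroying a filter}\label{sec:destroy}

In this section and the next, $\LF$ is either a $(p^+)$-filter on $W=W_L$ with $L$ locally finite, or a selective ultrafilter on $\omega$.

In the second case, put $L=1$ and identify $m\in\omega$ with the word with support $\{m\}$. Then $\LF$ becomes a filter on $W$, and its members become block sequences. For members of a selective ultrafilter, we read $\spn{X}$ as the set of terms of $X$, and $\preceq$ as $\subseteq$. With this reading, Lemma \ref{lem:basic}(b) is a standard property of selective ultrafilters. It is the only part of that lemma which the two cases need to share.

We will add a coloring $s:W\to2$. A \emph{node of height $m$} is a function from the finite set $\{x\in W:\max x<m\}$ to $2$, and $s\restr m$ is the node of height $m$ contained in $s$. The nodes of a set $p\subseteq2^W$ are the nodes contained in its elements. We write $p_t=\{s\in p:t\subseteq s\}$.

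For $k\leq\min x$, let
\[
N_k(x)=\{x\}\cup\{u\lambda x:\max u<k,\ \lambda<L_{\max u}\}.
\]
For fixed $k$, these sets are pairwise disjoint and all have the same finite size $r(k)$. We say that $p$ is \emph{free on $N_k(x)$} if, for every node $t$ of $p$ of height $\max x$ and every $\pi:N_k(x)\to2$, some element of $p$ extends $t\cup\pi$.

\begin{defn}
$\PP(\LF)$ consists of the nonempty closed sets $p\subseteq2^W$ such that, for every $k$, the set of $x$ for which $p$ is free on $N_k(x)$ belongs to $\LF$. It is ordered by inclusion.
\end{defn}

For stable ordered-union ultrafilters, the idea of this forcing and the conclusion of Theorem \ref{thm:destroy} are due to Raghavan and Stepr\=ans \cite{RS}.

If $t$ is a node of a condition $p$, then $p_t$ is a condition. If we choose an extension of $p_t$ for each node $t$ of a given height, then the union of these extensions is a condition. For a block sequence $X$, put
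\[
k_0=0,\qquad k_{j+1}=\max x_j+1,\qquad N^X_j=N_{k_j}(x_j).
\]
If $x\in\spn{X}$ has last block $x_j$ and $k\leq\min(k_j,\min x)$, then $N_k(x)\subseteq N^X_j$. Together with Lemma \ref{lem:basic}(b), this shows that \emph{a nonempty closed set is a condition if and only if, for some $X\in\LF$, it is free on every $N^X_j$}.

\begin{lemma}\label{lem:fusion}
Given $p\in\PP(\LF)$ and dense open sets $\LD_n$, there is a $q\leq p$ such that for each $n$ there is a height at which every node $t$ of $q$ has $q_t\in\LD_n$. Moreover, $\PP(\LF)$ is proper and $\omega^\omega$-bounding.
\end{lemma}

\begin{proof}
We define conditions $p^{\vec x}$ for finite block sequences $\vec x$, starting with $p^\emptyset=p$. Suppose $\vec x$ has length $n$ and $x$ lies above it. For each node $t$ of $p^{\vec x}$ of height $\max x+1$, choose an extension of $(p^{\vec x})_t$ in $\LD_n$. Let $p^{\vec x\concat x}$ be the union of these extensions.

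By Lemma \ref{lem:basic}(b), there is an $X\in\LF$ such that $p^{X\restriction j}$ is free on $N^X_j$ for every $j$. Let $q=\bigcap_jp^{X\restriction j}$. By compactness, $q$ has the same nodes of height $\max x_j+1$ as $p^{X\restriction j}$. So $q$ is free on every $N^X_j$, and is as required.

Each height has only finitely many nodes, so the forcing is $\omega^\omega$-bounding. For properness, let the $\LD_n$ list the dense open sets of a countable elementary submodel containing $p$ and $\PP(\LF)$. Choose all the extensions inside that model. Then $q$ is generic for it.
\end{proof}

\begin{thm}\label{thm:destroy}
Let $s$ be the coloring added by $\PP(\LF)$ over $\V$. Let $\V'\supseteq\V[s]$ be a model of $\ZFC$ in which every element of $\omega^\omega$ is dominated by one in $\V$. Then in $\V'$, the filter $\LF$ is not contained in a $(p^+)$-filter on $W$ (in the first case) or in a selective ultrafilter (in the second).
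\end{thm}

\begin{proof}
Suppose that $\LF'\supseteq\LF$ is such a filter. We first find $b<2$, $Y\in\LF'$ and $h:\omega\to\omega$, with $h(k)>k$, such that for all $k$:
\begin{enumerate}[label=\rm(\roman*)]
\item if $w\in\spn{Y}$ and $\min w\geq h(k)$, then $s(u\lambda w)=b$ for some $u$ and $\lambda$ with $k<\min u$ and $\max u<h(k)$;
\item every block $y$ of $Y$ with $\min y\leq k$ has $\max y<h(k)$.
\end{enumerate}
In the first case, choose $b$ with $s^{-1}(b)$ $\LF'$-positive, and apply Lemma \ref{lem:basic}(e) and the $(p)$-property. In the second, choose $Y$ so that $s$ is constant on its two-element subsets. Both properties persist when $h$ is increased, so we may assume that $h\in\V$.

Work in $\V$, and let $p$ be any condition. Choose $X\in\LF$ such that $p$ is free on $N^X_0$ and, for all $j$, we have $\min x_{j+1}\geq h(\max x_j)$ and $p$ is free on $N_{h(\max x_j)}(x_{j+1})$. Let $q$ be the set of $s'\in p$ such that, for all $j$,
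\begin{equation}\label{eq:kill}
s'(u\lambda x_{j+1})=1-b\quad\text{whenever }\max x_j<\min u\text{ and }\max u<h(\max x_j).
\end{equation}
The words constrained here lie in $N_{h(\max x_j)}(x_{j+1})\setminus N^X_{j+1}$. So $q$ is nonempty and free on every $N^X_j$, and is a condition. By genericity, $s$ itself satisfies \eqref{eq:kill} for some $X\in\LF$ with $\min x_{j+1}\geq h(\max x_j)$ for all $j$.

Choose $z\in\spn{X/\max x_0}\cap\spn{Y}$, and let $x_{j+1}$ be its last $X$-block. By (ii), no $Y$-block of $z$ meets both $x_{j+1}$ and an earlier $X$-block. Hence $x_{j+1}\in\spn{Y}$. Now (i), with $k=\max x_j$, contradicts \eqref{eq:kill}.
\end{proof}

For the preservation theorem, we put a measure on conditions.

\begin{defn}
A condition $p$ is a \emph{cube} with \emph{coordinates} $N\subseteq W$ if:
\begin{enumerate}
\item for each node $t$ of $p$ of height $m$, and each $\pi:\{x\in N:\max x=m\}\to2$, exactly one node of $p$ of height $m+1$ extends $t\cup\pi$;
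\item for each $k$, the set of $x$ with $N_k(x)\subseteq N$ belongs to $\LF$.
\end{enumerate}
Restriction to $N$ then identifies $p$ with $2^N$. We write $\nu$ for the resulting coin-tossing measure on $p$.
\end{defn}

If $p$ is free on every $N^X_j$, where $X\in\LF$, then it contains a cube with coordinates $\bigcup_jN^X_j$: above each node, keep one successor for each $\pi$. If $p$ is a cube and $t$ is a node of height $m$, then $p_t$ is a cube with coordinates $\{x\in N:\max x\geq m\}$.

\begin{lemma}\label{lem:measure}
If $p$ is a cube and $C\subseteq p$ is closed with $\nu(C)>0$, then $C$ contains a condition.
\end{lemma}

\begin{proof}
Call a node $t$ \emph{heavy} if $\nu(C\cap p_t)>0$. For each heavy $t$, choose a point $s_t\in C\cap p_t$ at which $C$ has density $1$. Choose $h(k)$ so that, for every heavy $t$ of height $k$ and every $m\geq h(k)$, the relative measure of $C$ above $s_t\restr m$ exceeds $1-2^{-r(k)}$. Take $X\in\LF$ with $N^X_j\subseteq N$ and $\max x_j\geq h(k_j)$ for all $j$.

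Start from the empty node. Given a heavy node $t$ of height $k_j$, follow $s_t$ up to height $\max x_j$. Above that node, each $\pi:N^X_j\to2$ has relative measure $2^{-r(k_j)}$, so it is realized by a heavy node of height $k_{j+1}$. Keep one such node for each $\pi$. The branches of the resulting tree form a subset of $C$ that is free on every $N^X_j$.
\end{proof}

\section{Preserving a filter}\label{sec:preserve}

Fix a $(p^+)$-filter $\LG$ on $W_M$, where $1\leq M<\omega$. In this section, ``most'', ``positive'', ``null'' and ``dense'' for subsets of $W_M$ refer to $\LG$. A forcing \emph{preserves} $\LG$ if $\LG$ generates a $(p^+)$-filter in the extension. For a proper forcing the $(p)$-property is automatic, since every countable set of ground-model objects is covered by a countable ground-model set. Only fullness is at stake.

For $D\subseteq W_M$, let $T_D$ be the set of finite block sequences $\vec y$ such that, for every $Y\in\LG$, there is a $Z\preceq Y$ above $\vec y$ with $\spn{\vec y\concat Z}\subseteq D$. Thus $\emptyset\in T_D$ if and only if $D$ is dense. If $\vec y\in T_D$, then $\spn{\vec y}\subseteq D$, and $\vec z\in T_D$ for all $\vec z\preceq\vec y$. The next lemma is in the spirit of the Galvin--Glazer proof of Hindman's theorem.

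\begin{lemma}\label{lem:tree}
Let $\V'$ be a forcing extension of $\V$ in which $\LG$ generates a filter with the $(p)$-property, and let $D\in\V'$. If $\vec y\in T_D$ and $A\in\V$ is positive, then $\vec y\concat y\in T_D$ for some $y\in A$.
\end{lemma}

\begin{proof}
In $\V$, the set $A$ is asymptotic below some $Y\in\LG$. This is a $\mathbf\Pi^1_1$ statement, so it holds in $\V'$. For each $\vec z\notin T_D$, choose $Y_{\vec z}\in\LG$ witnessing that fact. Take $Y'\preceq Y$ in $\LG$ with $Y'\preceq^*Y_{\vec z}$ for all such $\vec z$. There is a $Z\preceq Y'$ with $\spn{\vec y\concat Z}\subseteq D$, and there is a $y\in A\cap\spn{Z}$. For all large $n$, we have $\spn{\vec y\concat y\concat(Z/n)}\subseteq D$. If $\vec y\concat y\notin T_D$, this contradicts the choice of $Y_{\vec y\concat y}$.
\end{proof}

Let $p$ be a cube with coordinates $N$, and let $S\subseteq p$ be closed. Suppose that $\min x\geq k$ and $N_k(x)\subseteq N$. We say that $x$ \emph{$k$-obstructs} $S$ if, for every node $t$ of $p$ of height $\max x$, there is a $\pi_{x,t}:N_k(x)\to2$ such that no element of $S$ extends $t\cup\pi_{x,t}$. This depends only on the nodes of $S$ of height $\max x+1$.

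Let $B_k(S)$ be the set of words that $k$-obstruct $S$. For distinct $x\in B_k(S)$, the events ``$s$ extends $\pi_{x,s\restriction\max x}$'' are independent. Each has probability $2^{-r(k)}$ and is disjoint from $S$. Therefore
\begin{equation}\label{eq:count}
\nu(S)\leq\bigl(1-2^{-r(k)}\bigr)^{|B_k(S)|}.
\end{equation}

\begin{lemma}\label{lem:key}
Assume that $\LF$ is not reducible to $\LG$. Let $p\in\PP(\LF)$ be a cube with coordinates $N$, and let $S_y\subseteq p$, for $y\in W_M$, be clopen sets such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\nu(\bigcup_{y\in A}S_y)=1$ for every positive $A$;
\item if $t$ is a node of $S_u$ and $\mu<M$, then $t$ is a node of $S_{u\mu w}$ for most $w$.
\end{enumerate}
Then for every positive $A$ and every $k$, there are an $X\in\LF$ and a positive $A'\subseteq A$ with the following property. Every $x\in\spn{X}$ has $\min x\geq k$ and $N_k(x)\subseteq N$, and does not $k$-obstruct $S_y$ for any $y\in A'$.
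\end{lemma}

\begin{proof}
We use irreducibility in the following form.
\begin{itemize}
\item[$(*)$] If $U$ is positive and the sets $B(u)\subseteq W$, for $u\in U$, have bounded finite size, then there are $X\in\LF$ and a positive $U'\subseteq U$ with $B(u)\cap\spn{X}=\emptyset$ for all $u\in U'$.
\end{itemize}
To see this, cover $B(u)$ by $\{\phi_1(u),\ldots,\phi_n(u)\}$. No $\phi_l$ is a reduction on any positive set, so we can shrink $U$ and $X$ once for each $l$.

\emph{Step 1: limit sets.} Fix $u$, $\mu$ and a node $t$, and let $Q$ be the set of $w$ such that $t$ is a node of $S_{u\mu w}$. By (ii), each $v\in Q$ has a $Y_v\in\LG$ with $v\mu'w\in Q$ for all $\mu'$ and all $w\in\spn{Y_v}$. If $Q$ is positive, then in the span of any member of $\LG$ we can choose $v_0<v_1<\cdots$ in $Q$ with $v_n\in\spn{Y_{v_l}}$ for $l<n$. Their span lies in $Q$. So $Q$ is either null or a member of $\LG$.

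The nodes $t$ for which $Q\in\LG$ are therefore the nodes of a closed set $C_{u\mu}\subseteq p$, possibly empty. For each $m$,
\begin{equation}\label{eq:limit}
\text{$S_{u\mu w}$ and $C_{u\mu}$ have the same nodes of height $m$, for most $w$.}
\end{equation}

\emph{Step 2: there is an $\varepsilon>0$ such that, for most $u$, we have $\nu(C_{u\mu})\geq\varepsilon$ for all $\mu$.} Suppose not. Choose $Y_0\in\LG$ such that each instance of \eqref{eq:limit} holds for all $w$ in the span of some tail of $Y_0$. For $z\in\spn{Y_0}$, let $\bar S_z$ be the union of $S_z$ and all $S_{z\mu'w}$ with $w\in\spn{Y_0}$. Put
\[
D_n=\{z\in\spn{Y_0}:\nu(\bar S_z)<2^{-n-3}\}.
\]
Let $Y\preceq Y_0$ be in $\LG$. By assumption, there are $u\in\spn{Y}$ and $\mu$ with $\nu(C_{u\mu})<2^{-n-3}$. For some $m$, the set of points of $p$ whose node of height $m$ is a node of $C_{u\mu}$ also has measure less than $2^{-n-3}$. That set contains $\bar S_{u\mu v}$ for all $v\in\spn{Y}$ far enough out. Hence $D_n$ is positive.

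By Lemma \ref{lem:basic}(c), there is a $Y\in\LG$ with $y_0\in D_0$ and $y_{j+1}\in D_j$ for all $j$. Then $\bigcup_{y\in\spn{Y}}S_y\subseteq\bigcup_j\bar S_{y_j}$ has measure less than $1$, contrary to (i).

\emph{Step 3: the set $U$ of those $u$ for which there are $\mu_u<M$ and $\delta_u>0$ making
\[
A_u=\{w:u\mu_uw\in A\text{ and }\nu(S_{u\mu_uw})\geq\delta_u\}
\]
positive is itself positive.} Suppose not. By Lemma \ref{lem:basic}(b), there is then a $Y\in\LG$ with $\spn{Y}\cap U=\emptyset$ such that, for every $j$,
\[
\sum\bigl\{\nu(S_y):y=u\mu y_{j+1}\in A\cap\spn{Y}\bigr\}<2^{-j-2}.
\]
The words of $A\cap\spn{Y}$ with at least two $Y$-blocks form a positive set, and it violates (i).

\emph{Step 4: avoiding the obstructions.} By Steps 2 and 3, \eqref{eq:count} and $(*)$, there are $X_0\in\LF$ and a positive $U'\subseteq U$ such that $B_k(C_{u\mu_u})\cap\spn{X_0}=\emptyset$ for all $u\in U'$. We may assume that $\min x\geq k$ and $N_k(x)\subseteq N$ for all $x\in\spn{X_0}$.

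If $\max x>m$, let $x^{>m}$ be the part of $x$ above $m$. Fix $u\in U'$ and $m$. By \eqref{eq:count}, the sets
\[
\{x^{>m}:x\in B_k(S_{u\mu_uw})\text{ and }\max x>m\}\qquad(w\in A_u)
\]
have bounded size. By $(*)$, there are $X_{u,m}\in\LF$ and a positive $A_{u,m}\subseteq A_u$ such that these sets miss $\spn{X_{u,m}}$ for $w\in A_{u,m}$. By Lemma \ref{lem:basic}(b), there is an $X\preceq X_0$ in $\LF$ such that $X/m\preceq X_{u,m}$ whenever $m$ is the maximum of a block of $X$, $u\in U'$ and $\max u\leq m$.

It remains to show that $A'=\{y\in A:B_k(S_y)\cap\spn{X}=\emptyset\}$ is positive. Given $Y\in\LG$, choose $u\in U'\cap\spn{Y}$ and $m=\max x_j\geq\max u$. By \eqref{eq:limit}, there is a $w\in A_{u,m}\cap\spn{Y}$ such that, for $y=u\mu_uw$, the sets $S_y$ and $C_{u\mu_u}$ have the same nodes of height $m+1$.

Suppose that $x\in B_k(S_y)\cap\spn{X}$. If $\max x\leq m$, then $x\in B_k(C_{u\mu_u})$, contrary to the choice of $X_0$. If $\max x>m$, then $x^{>m}\in\spn{X/m}\subseteq\spn{X_{u,m}}$, contrary to $w\in A_{u,m}$. So $y\in A'\cap\spn{Y}$.
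\end{proof}

\begin{thm}\label{thm:preserve}
If $\LF$ is not reducible to $\LG$, then $\PP(\LF)$ preserves $\LG$.
\end{thm}

\begin{proof}
Let $p$ force that $\dot D$ is dense, and let $\dot T$ name $T_{\dot D}$. We will find $q\leq p$ and $Y\in\LG$ such that $q$ forces $Y\restr n\in\dot T$ for all $n$. Then $q$ forces $\spn{Y}\subseteq\dot D$.

By Lemma \ref{lem:fusion}, we may assume that for each $\vec y$ there is a height at which every $p_t$ decides ``$\vec y\in\dot T$''. We may also assume that $p$ is a cube, with coordinates $N$. A \emph{position of height $k$} is a pair $(t,\vec y)$, where $t$ is a node of $p$ of height $k$, the sequence $\vec y$ is supported below $k$, and $p_t\Vdash\vec y\in\dot T$. For such a pair, let
\[
S^{t,\vec y}_y=\bigcup\{p_{t'}:t'\supseteq t\text{ and }p_{t'}\Vdash\vec y\concat y\in\dot T\}.
\]
This is a clopen subset of the cube $p_t$. Any condition below $p_t$ that is disjoint from it forces $\vec y\concat y\notin\dot T$.

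We check the hypotheses of Lemma \ref{lem:key} for these sets. If (i) failed for $A$, then Lemma \ref{lem:measure} would give a condition below $p_t$ disjoint from $S^{t,\vec y}_y$ for all $y\in A$. This contradicts Lemma \ref{lem:tree}.

For (ii), a given node of $S^{t,\vec y}_u$ extends to a node $t'\supseteq t$ with $p_{t'}\Vdash\vec y\concat u\in\dot T$. Let $A$ be positive. By Lemma \ref{lem:tree}, $p_{t'}$ forces that $\vec y\concat u\concat w\in\dot T$ for some $w\in A$, and hence that $\vec y\concat(u\mu w)\in\dot T$ for that $w$. So $p_{t'}$ meets $S^{t,\vec y}_{u\mu w}$ for some $w\in A$. As $A$ was an arbitrary positive set, this holds for most $w$.

There are finitely many positions of each height. Applying Lemma \ref{lem:key} repeatedly, we obtain positive sets $A_0\supseteq A_1\supseteq\cdots$ and $X_k\in\LF$ with the following properties. Every $y\in A_k$ has $\min y\geq k$. Every $x\in\spn{X_k}$ has $\min x\geq k$ and $N_k(x)\subseteq N$. Finally, for every position $(t,\vec y)$ of height $k$,
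\begin{equation}\label{eq:unobstructed}
\text{if $y\in A_k$ and $x\in\spn{X_k}$, then $x$ does not $k$-obstruct $S^{t,\vec y}_y$ in $p_t$.}
\end{equation}
In particular, these sets $S^{t,\vec y}_y$ are nonempty.

Choose $X\in\LF$ with $X/\max x_j\preceq X_{\max x_j+1}$ for all $j$. Let $g(m)$ be the least $k>m$ of the form $\max x_j+1$ such that the nodes of height $k$ decide ``$\vec y\in\dot T$'' for all $\vec y$ with $\max\vec y\leq m$. Apply Lemma \ref{lem:basic}(c) to the sets $A_{g(m)}$. We obtain a $Y\in\LG$ such that $y_n\in A_{m_n}$ for all $n$, where $m_0=g(0)$ and $m_{n+1}=g(\max y_n)$. Note that $m_n\leq\min y_n\leq\max y_n<m_{n+1}$. Now choose $X'\preceq X$ in $\LF$ such that $\min x'_0\geq m_0$, and no interval $[m_n,m_{n+1})$ contains the maxima of two blocks of $X'$.

We construct the nodes of $q$ of height $m_n$ by recursion on $n$. We maintain that $(t,Y\restr n)$ is a position for each such node $t$. Begin with any one node of $p$ of height $m_0$. Given $t$ of height $m_n$, put $S=S^{t,Y\restriction n}_{y_n}$. Every node of $S$ of height $m_{n+1}$ forces $Y\restr(n+1)\in\dot T$.

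If no block of $X'$ has its maximum in $[m_n,m_{n+1})$, keep any one node of $S$ of height $m_{n+1}$. Otherwise, let $x'_j$ be that block, and let $x$ be its part at positions $\geq m_n$. Since $m_n-1$ is the maximum of a block of $X$, we have $x\in\spn{X_{m_n}}$. Since the previous block of $X'$, if any, ends below $m_n$, we have $N^{X'}_j\subseteq N_{m_n}(x)$. By \eqref{eq:unobstructed}, there is a node $t'\supseteq t$ of height $\max x$ such that $t'\cup\pi$ extends to an element of $S$ for every $\pi:N_{m_n}(x)\to2$. For each $\pi$, keep one node of $S$ of height $m_{n+1}$ extending $t'\cup\pi$.

The set $q$ of branches through the chosen nodes is free on every $N^{X'}_j$, so it is a condition. It forces $Y\restr n\in\dot T$ for all $n$.
\end{proof}

We turn to iterations. The argument follows the pattern of the Blass--Shelah theorem on preserving P-points \cite{BS}.

We use the proper iteration lemma \cite[Lemma 31.17]{Je}, which says the following about a countable support iteration of proper forcings. Let $\LM\prec H(\chi)$ be countable and contain the iteration and the stages $\alpha<\beta$. Let $q\in\PP_\alpha$ be $\LM$-generic, and suppose that $q$ forces $\dot r\in\PP_\beta\cap\LM$ and $\dot r\restr\alpha\in\dot G_\alpha$. Then there is an $\LM$-generic $q'\in\PP_\beta$ with $q'\restr\alpha=q$ that forces $\dot r\in\dot G_\beta$.

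\begin{thm}\label{thm:iterate}
Let $\PP_\delta$ be a countable support iteration of proper forcings, where $\delta$ is a limit ordinal. If $\PP_\alpha$ preserves $\LG$ for all $\alpha<\delta$, then so does $\PP_\delta$.
\end{thm}

\begin{proof}
If $\delta$ has uncountable cofinality, then a dense set in the extension belongs to some $\V[G_\alpha]$ with $\alpha<\delta$. It is dense there by $\mathbf\Sigma^1_1$ absoluteness, and we are done. So let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$. Let $p$ force that $\dot D$ is dense, and let $\dot T$ name $T_{\dot D}$. Below, members of $\LG$ are always block sequences from $\V$.

In $\V[G_\alpha]$, let $R_\alpha=\{r\leq p:r\restr\alpha\in G_\alpha\}$. Say that $r\in R_\alpha$ \emph{promises} $Z$ at stage $\alpha$ if there is a sequence $r\geq r_0\geq r_1\geq\cdots$ in $R_\alpha$ with $r_k\Vdash Z\restr k\in\dot T$ for all $k$. In that case $r$ also promises every $Z'\preceq Z$. We claim:
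\begin{itemize}
\item[$(\dagger)$] If $r\in R_\alpha$ forces $\vec y\in\dot T$, then at stage $\alpha$ it promises $\vec y\concat Z$ for some $Z\in\LG$.
\end{itemize}
Indeed, consider the set of $y$ such that some $r'\leq r$ in $R_\alpha$ forces $\vec y\concat y\in\dot T$. By Lemma \ref{lem:tree} applied over $\V[G_\alpha]$, this set meets every positive set in $\V[G_\alpha]$. So it belongs to the filter generated by $\LG$. Choose such an $r'$ for each $y$ in the set, and repeat with $r'$ and $\vec y\concat y$. Lemma \ref{lem:basic}(b) in $\V[G_\alpha]$ gives a suitable $Z$ in the generated filter, which we shrink to a member of $\LG$. This proves $(\dagger)$.

Fix a countable $\LM\prec H(\chi)$ containing all of the above. By $(\dagger)$, $p$ promises some $Z_0\in\LG\cap\LM$ at stage $0$. Choose $Y\preceq Z_0$ in $\LG$ with $Y\preceq^*Z$ for every $Z\in\LG\cap\LM$. We construct $\LM$-generic conditions $q_n\in\PP_{\alpha_n}$ with $q_{n+1}\restr\alpha_n=q_n$, and $\PP_{\alpha_n}$-names $\dot p_n$ and $\dot Z_n$, such that $q_n$ forces:
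\begin{enumerate}[label=\rm(\roman*)]
\item $\dot p_n\in R_{\alpha_n}\cap\LM$, the condition $\dot p_n$ extends $\dot p_{n-1}$ if $n>0$, and $\dot p_n\Vdash Y\restr n\in\dot T$;
\item $\dot Z_n\in\LG\cap\LM$, $Y\preceq\dot Z_n$, and $\dot p_n$ promises $\dot Z_n$ at stage $\alpha_n$.
\end{enumerate}
Begin with $p_0=p$ and $Z_0$.

For the next step, work in $\V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$, and write $Z_n=Z=(z_l)$. Let $(r_k)$ witness that $p_n$ promises $Z$. By $(\dagger)$ at stage $\alpha_{n+1}$, for each $k$ there are $Z^k\in\LG$ and $r'_k\leq r_k\restr\alpha_{n+1}$ in $\PP_{\alpha_{n+1}}$, with $r'_k\restr\alpha_n\in G_{\alpha_n}$, such that $r'_k$ forces that $r_k$ promises $(Z\restr k)\concat Z^k$ at stage $\alpha_{n+1}$. By Lemma \ref{lem:basic}(b), there is a $Z'\preceq Z$ in $\LG$ such that $Z'/m\preceq Z^k$ whenever $m=\max z_{k-1}$ is the maximum of a block of $Z'$. All these choices can be made in $\LM[G_{\alpha_n}]$. By genericity of $q_n$, the objects $r_k$, $r'_k$, $Z^k$ and $Z'$ then belong to $\LM$.

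Thus $Y\preceq^*Z'$. Choose $j\geq n$ so that $y_j,y_{j+1},\ldots$ all lie in $\spn{Z'}$, and let $k$ satisfy $\max y_j=\max z_{k-1}$. Then $Y\restr(j+1)\preceq Z\restr k$ and $Y/\max y_j\preceq Z^k$. Put $p_{n+1}=r_k$ and $Z_{n+1}=(Z\restr k)\concat Z^k$. Back in $\V$, the proper iteration lemma gives a $q_{n+1}$ forcing $r'_k$ into the generic filter. Then (i) and (ii) hold for $n+1$.

Finally, $q=\bigcup_nq_n$ forces $\dot p_n\restr\alpha_m\in\dot G_{\alpha_m}$ for all $m\geq n$. As in the proof that properness is preserved, it therefore forces every $\dot p_n$ into $\dot G_\delta$. So $q$ forces $p\in\dot G_\delta$ and $\spn{Y}\subseteq\dot D$.
\end{proof}

\section{The models}\label{sec:models}

Let $S^2_1=\{\alpha<\omega_2:\mathrm{cf}(\alpha)=\omega_1\}$. The hypotheses $\CH$ and $\diamondsuit(S^2_1)$ of the next theorem hold in $\mathbf{L}$.

\begin{thm}\label{thm:model}
Assume $\CH$ and $\diamondsuit(S^2_1)$. Let $\mathbf{G}$ be a set of at most $\aleph_1$ many $(p^+)$-filters, each on $W_M$ for some finite $M$. There is a proper, $\aleph_2$-c.c.\ forcing extension in which:
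\begin{enumerate}
\item every member of $\mathbf G$ generates a $(p^+)$-filter;
\item every selective ultrafilter, and every $(p^+)$-filter over a locally finite alphabet, is reducible to one of the filters in {\rm(a)}.
\end{enumerate}
\end{thm}

\begin{proof}
Form a countable support iteration of length $\omega_2$. At a stage $\alpha\in S^2_1$, the diamond sequence may guess a $\PP_\alpha$-name for a filter $\LF$, of one of the two kinds in (b), that is not reducible to any filter generated by a member of $\mathbf G$. If it does, force with $\PP(\LF)$. At all other stages, use the trivial forcing.

The iterands are proper, $\omega^\omega$-bounding and of size at most $2^{\aleph_0}$. By the standard iteration theorems \cite{Ab,Sh}, $\PP_{\omega_2}$ is proper, $\omega^\omega$-bounding and $\aleph_2$-c.c. Moreover, $\CH$ holds at every intermediate stage, and no new reals appear at stages of uncountable cofinality. Theorems \ref{thm:preserve} and \ref{thm:iterate} give (a), by induction on the stage.

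Suppose that $\LF'$ is a counterexample to (b) in the final model. Each relevant property of $\LF'$ says that, for every real, there is a member of $\LF'$ bearing an absolute relation to it. For fullness, each $D$ has an $X\in\LF'$ such that either $\spn{X}\subseteq D$ or no $Z\preceq X$ has $\spn{Z}\subseteq D$. For irreducibility, each $\LG\in\mathbf G$ and each $\phi$ with $\LG$-positive domain have an $X\in\LF'$ such that $\{y:\phi(y)\notin\spn{X}\}$ meets every member of $\LG$. The other properties are immediate from their definitions.

Fix a name for $\LF'$. The usual closing-off argument, using the chain condition and $\CH$ at the intermediate stages, gives a club in $\omega_2$ with the following property. For each $\alpha\in S^2_1$ in the club, the name restricts to a $\PP_\alpha$-name for $\LF=\LF'\cap\V[G_\alpha]$, and $\LF$ has the same properties in $\V[G_\alpha]$. The diamond sequence guesses this name at some such $\alpha$. We then forced with $\PP(\LF)$, so $\LF\subseteq\LF'$ contradicts Theorem \ref{thm:destroy}.
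\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}(b)]
First let $\kappa$ be finite. By Proposition \ref{prop:words}(c), the ground model has a $(p^+)$-filter $\LG$ on $W_{\kappa-2}$. Apply Theorem \ref{thm:model} with $\mathbf G=\{\LG\}$. In the extension, Proposition \ref{prop:words} gives a $(p^+)$-filter on $E_F$ whenever $|F|<\kappa$. A $(p^+)$-filter on $E_F$ with $|F|\geq\kappa$ would give one on $W_{\kappa-1}$. That filter would be reducible to $\LG$, contrary to Theorem \ref{thm:irreducible}.

For $\kappa=\aleph_0$, let $\mathbf G$ contain one $(p^+)$-filter on $W_M$ for each finite $M\geq1$. In the extension, there are $(p^+)$-filters over all finite fields. One over an infinite field would give one on $W_L$, where $L_i=i+1$. By Theorem \ref{thm:irreducible}, that filter is not reducible to any member of $\mathbf G$, contrary to Theorem \ref{thm:model}(b).
\end{proof}

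\begin{proof}[Proof of Theorem \ref{thm:unique}]
Use the model just constructed for $\kappa=3$. The preserved filter generates a stable ordered-union ultrafilter $\LU$. Every stable ordered-union ultrafilter and every selective ultrafilter is reducible to $\LU$, and so is Rudin--Keisler below it. By Theorem \ref{thm:blass} and the remarks following it, the former are all isomorphic to $\LU$. The latter fall into exactly two classes, those of $\min(\LU)$ and $\max(\LU)$.
\end{proof}

\section{Summary and further questions}

Figure \ref{fig:imps} lists the existence statements considered here. Each implication is a theorem of $\ZFC$, and none of the converses is. For the last implication, these facts are due to Blass \cite{Bl} and to Raghavan and Stepr\=ans \cite{RS}. For the others, they follow from Theorem \ref{thm:hierarchy}.

\begin{figure}[ht]
\[
\xymatrix@R=1.3pc{
\text{a $(p^+)$-filter over one (equivalently, every) infinite field}\ar@2[d]\\
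\text{a $(p^+)$-filter over every finite field}\ar@2[d]\\
\vdots\ar@2[d]\\
\text{a $(p^+)$-filter over $\mathbb F_4$}\ar@2[d]\\
\text{a $(p^+)$-filter over $\mathbb F_3$}\ar@2[d]\\
\text{a stable ordered-union ultrafilter}\ar@2[d]\\
\text{two nonisomorphic selective ultrafilters}}
\]
\caption{The hierarchy of existence statements.}
\label{fig:imps}
\end{figure}

Theorem \ref{thm:irreducible} bounds the alphabet of a filter reducible to $\LG$, but does not describe all such filters. A positive answer to the first question below would extend the uniqueness in Theorem \ref{thm:unique} to every finite field, by Theorem \ref{thm:model}.

\begin{ques}
Let $\LF$ and $\LG$ be $(p^+)$-filters over the same finite field. If $\LF$ is reducible to $\LG$, must they be Kat\v{e}tov equivalent?
\end{ques}

Our preservation theorem uses the finiteness of the alphabet of the preserved filter. This leaves two questions about the top of the hierarchy.

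\begin{ques}
If there is a $(p^+)$-filter on $W_L$ for every locally finite $L$, must there be one over an infinite field?
\end{ques}

\begin{ques}
Is it consistent that there is exactly one $(p^+)$-filter over $\mathbb Q$, up to Kat\v{e}tov equivalence?
\end{ques}

\end{document}
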